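\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{definition}{Definition}

\title{Unavoidable immersions in large $k$-edge connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every $k\ge 4$, the unavoidable immersions in $k$-edge connected graphs with sufficiently many vertices. If $k=2t$, there is a single unavoidable family, the long cycles in which every edge has multiplicity $t$. If $k=2t+1$, there are exactly $1+\lfloor (t+1)^2/4\rfloor$ families. To our knowledge, the list was previously known only for $k\le 4$. We also determine the list for strong immersions, which has $\lfloor k/2\rfloor$ more members. The proof starts from the theorem of Marx and Wollan that a $k$-edge connected graph of large tree-cut width immerses every fixed graph of maximum degree $k$.
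\end{abstract}

\section{Introduction}

Graphs in this article are finite and loopless, and may have parallel edges. Our subject is the following containment relation.

\begin{definition}
An \emph{immersion} of a graph $F$ in a graph $G$ assigns distinct \emph{branch vertices} of $G$ to the vertices of $F$, and pairwise edge-disjoint paths of $G$ to the edges of $F$, so that the path of an edge joins the branch vertices of its ends. The immersion is \emph{strong} if none of these paths has a branch vertex in its interior. We say that $G$ \emph{immerses}, or \emph{strongly immerses}, $F$.
\end{definition}

A large connected graph contains a long path or a large star. It is natural to ask for such a statement at every level of connectivity, that is, for a shortest list of families of $k$-connected graphs such that every sufficiently large $k$-connected graph contains a large member of one of them. Oporowski, Oxley and Thomas \cite{OOT} found these lists for minors of 3- and 4-connected graphs.

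For edge connectivity the appropriate relation is immersion. Every large 2-edge connected graph immerses a long cycle, and Barnes \cite{B} showed that two families suffice for 3-edge connected graphs. Ding and Qualls \cite{DQ} proved that every large 4-edge connected graph immerses a long cycle with all edges doubled. They also found a linear function $f$ such that every large $f(t)$-edge connected graph immerses a long cycle with all edges of multiplicity $t$. This is an edge analogue of a theorem of B\"ohme, Kawarabayashi, Maharry and Mohar \cite{BKMM} on complete bipartite minors. Their work leaves two problems: to find the best function $f$, and to find the list for $k\ge5$. We solve both.

Fix $k\ge4$ and let $t=\lfloor k/2\rfloor$. The lists are made of two kinds of graphs.

\begin{definition}
Let $r\ge1$. For an integer $s$ with $k/2\le s\le k$, the \emph{band} $B_r(s)$ has vertices $x=v_0,v_1,\dots,v_r,v_{r+1}=y$. It has $s$ edges $v_iv_{i+1}$ for each $0\le i\le r$, and $k-s$ edges $xy$.

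If $k$ is odd, a pair of integers $(p,q)$ is \emph{admissible} if $q\le p\le t$ and $p+q\ge t+1$. For such a pair let $\mu=k-p-q$. The \emph{ladder} $L_r(p,q)$ has vertices $x,y,u_1,v_1,\dots,u_r,v_r$, and
\begin{itemize}
\item[a.] $p$ copies of each of the edges $xu_1$, $v_ry$ and $v_iu_{i+1}$ for $1\le i<r$;
\item[b.] $q$ copies of each of the edges $xv_1$, $u_ry$ and $u_iv_{i+1}$ for $1\le i<r$;
\item[c.] $\mu$ copies of each of the edges $xy$ and $u_iv_i$ for $1\le i\le r$.
\end{itemize}
In both cases $r$ is the \emph{length}. A \emph{family} is obtained by fixing $s$, or $(p,q)$, and letting $r$ vary.
\end{definition}

If $k=2t$, then $B_r(t)$ is a cycle with all edges of multiplicity $t$. If $k=2t+1$, then each ladder is $k$-regular, and $1\le p,q,\mu\le t$. There are $\lceil\mu/2\rceil$ admissible pairs for each value of $\mu$, and so $\lfloor (t+1)^2/4\rfloor$ in all. We can now state our main result.

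\begin{theorem}\label{thm:weak}
For all $k\ge4$ and $r\ge1$ there exists $n$ with the following property. Every $k$-edge connected graph with at least $n$ vertices immerses $B_r(\lceil k/2\rceil)$ or, when $k$ is odd, one of the ladders $L_r(p,q)$.
\end{theorem}

In particular one can take $f(t)=2t$. This is best possible, because there are arbitrarily large $(2t-1)$-edge connected graphs with no vertex of degree $2t$.

For strong immersions the list must be longer. Marx and Wollan \cite{MW} pointed out that a path with many parallel edges does not strongly immerse a triangle, however high its edge connectivity. This graph is the band $B_r(k)$. It turns out that the bands are the only graphs which have to be added.

\begin{theorem}\label{thm:strong}
For all $k\ge4$ and $r\ge1$ there exists $n$ with the following property. Every $k$-edge connected graph with at least $n$ vertices strongly immerses one of the bands $B_r(s)$ with $k/2\le s\le k$ or, when $k$ is odd, one of the ladders $L_r(p,q)$.
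\end{theorem}

We know of no earlier version of Theorem \ref{thm:strong} for any $k\ge4$. Both lists are exact: we will see that their members are $k$-edge connected and that no family can be left out.

The starting point is the main idea of \cite{MW}. Using tangles in the line graph, Marx and Wollan showed that a $k$-edge connected graph can avoid a fixed graph of maximum degree $k$ as an immersion only if it is cut into bounded pieces by edge cuts of bounded size. We use both sides of this alternative. On one side, we apply it to a graph with so much redundancy that an immersion of it yields a strong immersion of a graph on our list. On the other side, the small cuts give a long tube, whose pieces we reduce to one or two vertices each.

Several ingredients have precedents. Extracting a long linked sequence of cuts from a decomposition of bounded width is a familiar step, used in \cite{OOT}, and our tubes play the role of the ring-decompositions of \cite{DQ}. The reduction of a piece is a two-terminal version of the argument behind Mader's construction of all $k$-edge connected graphs \cite{M}. The distinction between highly edge connected sets and vertices isolated by small cuts is central to the work of Dvo\v r\'ak and Klimo\v sov\'a \cite{DK} and Dvo\v r\'ak and Wollan \cite{DW} on strong immersions.

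The article is organized as follows. Section \ref{sec:tubes} states the theorem of Marx and Wollan and finds tubes. Section \ref{sec:cells} reduces a single piece of a tube, and Section \ref{sec:closing} assembles the pieces into a band or a ladder. Section \ref{sec:strong} turns weak immersions into strong ones. We prove Theorems \ref{thm:weak} and \ref{thm:strong} in Section \ref{sec:proof}, and show in Section \ref{sec:exact} that the lists cannot be shortened.

We finish by fixing notation. For $X\subseteq V(G)$, we write $\delta(X)$ for the set of edges with exactly one end in $X$, and $d(X)=|\delta(X)|$. The degree of $v$ is $d(v)$. The maximum number of edge-disjoint paths from $u$ to $v$ is $\lambda(u,v)$. A \emph{trail} is a walk with no repeated edge. To exhibit a strong immersion, it is enough to give pairwise edge-disjoint connected subgraphs, one for each edge, each containing the branch vertices of the two ends of that edge and no other branch vertex.

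\section{Tree-cut decompositions and tubes}\label{sec:tubes}

In this section, we show that a large graph of bounded tree-cut width contains a long tube. A \emph{tree-cut decomposition} of $G$, introduced in \cite{W}, is a tree $T$ together with pairwise disjoint, possibly empty, \emph{bags} $X_z$ for $z\in V(T)$ whose union is $V(G)$. We use the notion of width for 3-edge connected graphs given in \cite{MW}, and need only two properties of a decomposition of width at most $w$.
\begin{itemize}
\item[i.] For every edge of $T$, the union $U$ of the bags on one side of it satisfies $d(U)\le w$.
\item[ii.] For every $z\in V(T)$, we have $|X_z|\le w$, and at most $w$ components of $T-z$ contain a nonempty bag.
\end{itemize}

\begin{theorem}[\cite{MW}]\label{thm:MW}
For every $k\ge4$ and every graph $H$ of maximum degree $k$, there exists $w$ such that each $k$-edge connected graph either immerses $H$ or has a tree-cut decomposition of width at most $w$.
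\end{theorem}

\begin{definition}
A \emph{tube} of length $N$ and width $m\ge 1$ in $G$ consists of pairwise disjoint nonempty vertex sets $C_1,\dots,C_N$ and pairwise disjoint edge sets $E_0,\dots,E_N$, each $E_i$ of size $m$, such that
\begin{itemize}
\item[a.] $G[C_i]$ is connected and $\delta(C_i)=E_{i-1}\cup E_i$ for $1\le i\le N$;
\item[b.] there are $m$ edge-disjoint paths, the \emph{strands}, each consisting of an edge of $E_0$, a path in $G[C_1]$, an edge of $E_1$, a path in $G[C_2]$, and so on, and ending with an edge of $E_N$.
\end{itemize}
\end{definition}

Each edge of $E_0\cup E_N$ has one end outside $C_1\cup\dots\cup C_N$, which we call its \emph{outer end}. Any run of consecutive sets $C_i$ forms a tube as well.

\begin{lemma}\label{lem:tube}
For all $w$ and $N$ there exists $n$ such that the following holds. If a 3-edge connected graph $G$ has at least $n$ vertices and a tree-cut decomposition of width at most $w$, then it has a tube of length $N$ and width at most $w$.
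\end{lemma}

\begin{proof}
Call a strictly increasing sequence of nonempty proper subsets $U$ of $V(G)$, each with $d(U)\le w$, a \emph{$w$-chain}. Root the tree of the decomposition, and let $V_z$ be the union of the bags at $z$ and its descendants. If $|V_z|>w$, then $z$ has a child $z'$ with $|V_{z'}|\ge(|V_z|-w)/w$. Descending from the root in this way, we obtain a $w$-chain whose length tends to infinity with $|V(G)|$.

Let $N'$ be large in terms of $w$ and $N$. We claim that a sufficiently long $w$-chain yields a $w$-chain $U_1\subset\dots\subset U_{N'}$ and an integer $m_0$ such that $d(U_i)=m_0$ for all $i$, and there are $m_0$ edge-disjoint paths from $U_1$ to $V(G)\setminus U_{N'}$. We use induction on $w$. The case $w=0$ is vacuous, as $G$ is connected. For $w\ge1$, divide the given chain into blocks of $N'$ consecutive sets. If some block has $w$ edge-disjoint paths from its first set to the complement of its last set, then that block is as required. Otherwise Menger's theorem gives, for each block, a set $U$ between its first and last sets with $d(U)<w$. These sets form a long $(w-1)$-chain, and induction applies.

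Number the paths $1,\dots,m_0$. Each has exactly one edge in each $\delta(U_i)$, and together they cover these cuts. For $i<j$, each path therefore meets $U_j\setminus U_i$ in a subpath or not at all. For a component $C$ of $G[U_j\setminus U_i]$, let $I(C)$ be the set of paths meeting $C$. Then $\delta(C)$ consists of the edges of these paths that lie in $\delta(U_i)\cup\delta(U_j)$. In particular $I(C)\neq\emptyset$.

Color the pair $i<j$ with the collection of all the sets $I(C)$. The number of colors is bounded in terms of $w$, so by Ramsey's theorem there are indices $j_0<\dots<j_N$ all of whose pairs have the same color. Fix a set $I$ in this collection. Let $C_h$ be the vertex set of the component $C$ of $G[U_{j_h}\setminus U_{j_{h-1}}]$ with $I(C)=I$, and let $E_h$ be the set of edges of $\delta(U_{j_h})$ on the paths of $I$. Every path of $I$ visits each of $C_1,\dots,C_N$, so these sets form a tube of width $|I|$.
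\end{proof}

\section{Reducing a cell}\label{sec:cells}

In this section, we study a single set $C_i$ of a tube. This is the step where the bands and ladders appear.

\begin{definition}
A \emph{cell} of width $m$ is a graph $H$ with two distinguished vertices $a,b$ and at least one other vertex, such that $d(a)=d(b)=\lambda(a,b)=m$ and $d(X)\ge k$ for every nonempty $X\subseteq V(H)\setminus\{a,b\}$. The vertices other than $a$ and $b$ are \emph{inner}.
\end{definition}

If $G$ is $k$-edge connected, then each set $C_i$ of a tube gives a cell. It is obtained from $G[C_i]$ by adding the edges of $E_{i-1}$ with a new common end $a$, and the edges of $E_i$ with a new common end $b$.

To \emph{split off} a vertex $z$ of even degree, we pair up its edges, replace each pair $zv,zv'$ by an edge $vv'$, discard loops, and delete $z$. We need the following form of Mader's theorem; see also \cite{F}.

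\begin{theorem}[\cite{M}]\label{thm:mader}
A vertex $z$ of even degree in a 2-edge connected graph can be split off so that $\lambda(v,v')$ is unchanged for all vertices $v,v'$ other than $z$.
\end{theorem}

\begin{lemma}\label{lem:cell}
Let $k\ge4$. By deleting edges between inner vertices and splitting off inner vertices, every cell can be turned into a cell of the same width which has one of the following forms.
\begin{enumerate}
\item There is one inner vertex $v$. It has $s$ edges to $a$ and $s$ edges to $b$, where $s\ge k/2$.
\item The integer $k$ is odd, and there are two inner vertices $u,v$. For some admissible pair $(p,q)$, there are $p$ copies of each of $au$ and $vb$, $q$ copies of each of $av$ and $ub$, and $k-p-q$ copies of $uv$.
\end{enumerate}
In both cases all other edges join $a$ to $b$.
\end{lemma}

\begin{proof}
Among the cells of width $m$ that can be obtained, let $H$ have the fewest inner vertices. If it has only one, then $d(a)=d(b)$ shows that 1.~holds. Assume that it has at least two.

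Fix $m$ edge-disjoint paths from $a$ to $b$ with as few edges as possible in total, and direct them from $a$ to $b$. Their union has no directed cycle, since deleting one would leave a smaller such system. Call the edges not on these paths \emph{spare}. Both ends of a spare edge are inner.

\begin{claim}\label{cl:split}
Let $H'$ be obtained from $H$ by deleting at most one spare edge. There is no nonempty proper subset $Z$ of the inner vertices such that, in $H'$, every vertex of $Z$ has even degree and every set $X\not\subseteq Z$ of inner vertices has $d(X)\ge k$.
\end{claim}

\begin{proof}
Suppose that $Z$ is such a set. Add $k$ temporary edges $ab$ to $H'$. The resulting graph is $(k-1)$-edge connected and has $\lambda(a,b)=m+k$. It also has $\lambda(v,a)\ge k$ for every inner vertex $v\notin Z$, because a cut separating $v$ from $a$ either contains the temporary edges or is $\delta(X)$ for a set $X\not\subseteq Z$ of inner vertices.

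Split off the vertices of $Z$ one at a time by Theorem \ref{thm:mader}. Each step preserves 2-edge connectivity, the parities of the remaining degrees, and the values of $\lambda$ just listed. Removing the temporary edges now gives a cell of width $m$ with fewer inner vertices, a contradiction.
\end{proof}

Taking $H'=H$ and $|Z|=1$, we see that every inner vertex has odd degree. It is therefore incident with a spare edge. Call a set $X$ of inner vertices \emph{tight} if $|X|\ge2$ and $d(X)=k$.

\begin{claim}\label{cl:edge}
Some spare edge belongs to $\delta(Y)$ for no tight set $Y$.
\end{claim}

\begin{proof}
We may assume that a tight set exists. Let $X$ be a minimal one.

Suppose that no spare edge has both ends in $X$. Order the vertices so that the directed paths always move forward, and let $z$ and $z'$ be the first and last vertices of $X$. Then $\delta(X)$ contains the path edges entering $z$ and the spare edges at $z$. As many path edges leave $z$ as enter it, and $z$ has a spare edge, so this accounts for at least $(d(z)+1)/2$ edges. Similarly $\delta(X)$ contains at least $(d(z')+1)/2$ edges at $z'$. Hence $d(X)\ge k+1$, a contradiction.

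So let $e$ be a spare edge with both ends in $X$, and suppose that $e\in\delta(Y)$ with $Y$ tight. The sets $X\cap Y$ and $X\setminus Y$ are nonempty, and by the minimality of $X$ so is $Y\setminus X$. In the standard inequalities
\[
d(X\cap Y)+d(X\cup Y)\le d(X)+d(Y),\qquad d(X\setminus Y)+d(Y\setminus X)\le d(X)+d(Y),
\]
each term on the left is at least $k$, and each right side is $2k$. Thus $d(X\cap Y)=d(X\setminus Y)=k$. By the minimality of $X$, both sets are single vertices. Since inner vertices have odd degree, $k$ is odd. But $X$ consists of two vertices of odd degree, so $d(X)=k$ is even, a contradiction.
\end{proof}

Let $e=uv$ be the edge given by Claim \ref{cl:edge}, and let $H'=H-e$. In $H'$ both $u$ and $v$ have even degree, and every nonempty set $X$ of inner vertices other than $\{u\}$ and $\{v\}$ has $d(X)\ge k$. Claim \ref{cl:split} with $Z=\{u,v\}$ shows that there is no third inner vertex. With $Z=\{v\}$ it shows that $d_{H'}(u)<k$, so $d_H(u)=k$. Likewise $d_H(v)=k$. In particular $k=2t+1$ is odd.

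Let $p,q,p',q'$ be the numbers of edges $au$, $av$, $vb$, $ub$ in $H$, where we may assume $p\ge q$. From $d(u)=d(v)$ we get $p+q'=q+p'$, and from $d(a)=d(b)$ we get $p+q=p'+q'$. Hence $p'=p$ and $q'=q$, and there are $k-p-q$ edges $uv$. Since $2(p+q)=d(\{u,v\})\ge k$, we have $p+q\ge t+1$. Finally, the $p$ edges $au$ lie on distinct paths through $u$, and at most $t$ paths pass through a vertex of degree $2t+1$. So $p\le t$, and 2.~holds.
\end{proof}

The reduction never splits a pair of edges at a vertex which survives. This gives the following.

\begin{observation}\label{obs:lift}
The edges of the reduced cell in Lemma \ref{lem:cell} correspond to pairwise edge-disjoint trails of the original cell, with the same ends, none of which has a vertex of the reduced cell in its interior.
\end{observation}

\section{Closing a tube}\label{sec:closing}

In this section, we find a band or a ladder in a long tube. Throughout, $G$ is $k$-edge connected with $k\ge4$. The first two lemmas supply the vertices $x$ and $y$ and the edges between them.

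\begin{lemma}\label{lem:end}
Consider a tube of length $2k+1$ and width $m$ in $G$. Let $x\in C_{k+1}$, and let $S$ be any set of $k$ edges of $E_0\cup E_{2k+1}$. Then there are $k$ edge-disjoint trails which start at $x$, run along a path inside $Z=C_1\cup\dots\cup C_{2k+1}$, and end with distinct edges of $S$.
\end{lemma}

\begin{proof}
Let $x\in U\subseteq Z$. Call an edge \emph{counted} if it joins $U$ to $Z\setminus U$, or if it belongs to $S$ and has an end in $U$. By Menger's theorem it suffices to show that at least $k$ edges are counted. Suppose not. Then there are $i<k+1<j$ such that neither $G[C_i]$ nor $G[C_j]$ contains a counted edge. These graphs are connected, so each of $C_i$ and $C_j$ is contained in $U$ or disjoint from $U$.

If both are disjoint from $U$, consider $U'=U\cap(C_{i+1}\cup\dots\cup C_{j-1})$. This set contains $x$ and every edge of $\delta(U')$ is counted, contrary to the edge connectivity of $G$.

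Otherwise, cut each strand into a left, a middle and a right part, at one vertex of $C_i$ and one vertex of $C_j$. If $C_i\subseteq U$, then every left part which begins with an edge of $S$ contains a counted edge. If $C_j\subseteq U$, the same holds for every right part which ends with an edge of $S$. So if both sets lie in $U$, we have $k$ counted edges. If exactly one does, then each of the $m$ middle parts contains a counted edge. In addition, each of $E_0$ and $E_{2k+1}$ contains at least $k-m$ edges of $S$, since the other contains at most $m$. Again we have at least $k$ counted edges.
\end{proof}

\begin{lemma}\label{lem:return}
Consider a tube of length $N\ge2$ and width $m<k$ in $G$. There are $k-m$ edge-disjoint trails, each beginning with an edge of $E_0$, ending with an edge of $E_N$, and having its interior outside $C_1\cup\dots\cup C_N$.
\end{lemma}

\begin{proof}
Let $R=V(G)\setminus(C_1\cup\dots\cup C_N)$ and $U\subseteq R$. The cut $\delta(U\cup C_1)$ consists of the $m$ edges of $E_1$, the edges between $U$ and $R\setminus U$, the edges of $E_0$ with outer end in $R\setminus U$, and the edges of $E_N$ with outer end in $U$. So there are at least $k-m$ edges of the last three kinds. As $U$ was arbitrary, Menger's theorem gives the trails.
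\end{proof}

\begin{lemma}\label{lem:assemble}
If $G$ has a tube of width $m$ and length $N\ge 4k+2+4^{m+1}kr$, then $G$ strongly immerses a band or a ladder of length $r$.
\end{lemma}

\begin{proof}
Reserve the first $2k+1$ and the last $2k+1$ sets of the tube, and call the other sets \emph{central}. Apply Lemma \ref{lem:cell} to the cell of each central set $C_i$. In the reduced cell, choose $m$ edge-disjoint paths from $a$ to $b$ as follows.
\begin{itemize}
\item In form 1, $s$ paths pass through $v$.
\item In form 2, $q$ paths pass through $u$ only, $q$ pass through $v$ only, and $p-q$ pass through $u$ and then $v$. This is possible because $p\le t$ implies $p-q<k-p-q$.
\end{itemize}
The remaining paths are edges $ab$. By Observation \ref{obs:lift}, these paths correspond to $m$ edge-disjoint trails through $C_i$, which match the edges of $E_{i-1}$ with those of $E_i$. Concatenating them over all central sets gives $m$ edge-disjoint trails, which we call \emph{threads}. A thread visits a surviving vertex only when the corresponding path of the reduced cell does, and then only once.

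The \emph{type} of a central set records its form, and which threads visit which of its surviving vertices. There are at most $2^m+4^m\le 2\cdot4^m$ types, so some $2kr$ central sets have the same type. We call these sets \emph{typical}.

\begin{claim}\label{cl:xy}
Let $J$ be any set of $\min\{m,k\}$ threads. There are vertices $x$ and $y$ outside the central sets, and $k$ edge-disjoint trails from $x$ to $y$ with neither vertex in their interiors, with the following property. For each thread of $J$, one of the trails passes through the central sets along that thread, and the other trails avoid the central sets.
\end{claim}

\begin{proof}
If $m<k$, take the $k-m$ trails of Lemma \ref{lem:return}, and otherwise take none. Together with the threads of $J$ they make $k$ edge-disjoint trails. Their first edges lie in $E_0\cup E_{2k+1}$, so Lemma \ref{lem:end} links a vertex $x\in C_{k+1}$ to these $k$ edges within the first $2k+1$ sets. In the same way, a vertex $y\in C_{N-k}$ is linked to their last edges within the last $2k+1$ sets.
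\end{proof}

Suppose first that the typical sets have form 1. Let $I$ be the set of $s$ threads which visit their surviving vertices. Choose $J$ so that $I\subseteq J$ or $J\subseteq I$, and let $s'=|I\cap J|=\min\{s,k\}$. Let $v_1,\dots,v_r$ be the surviving vertices of $r$ typical sets, in order. Of the $k$ trails of Claim \ref{cl:xy}, exactly $s'$ visit all of $v_1,\dots,v_r$, once each and in this order, and the others visit none of them. This is a strong immersion of $B_r(s')$.

Suppose now that the typical sets have form 2. Let $I_u$, $I_v$ and $I_{uv}$ be the sets of threads which visit only $u$, only $v$, and both. Their sizes are $q$, $q$ and $p-q$. As $p+q\le\min\{m,k\}$, we may choose $J$ to contain all of them. Exactly $\mu=k-p-q$ of the trails of Claim \ref{cl:xy} avoid all surviving vertices of typical sets. They represent the edges $xy$.

Since $3q+1\le2k$, we can select $r$ typical sets with at least $3q$ other typical sets between any two consecutive ones. Let $u_i$ and $v_i$ be the surviving vertices of the $i$th selected set. The $\mu$ edges $uv$ of its reduced cell give $\mu$ trails from $u_i$ to $v_i$, of which $p-q$ are parts of the threads in $I_{uv}$. They represent the edges $u_iv_i$. At the $i$th selected set,
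\begin{itemize}
\item the $p$ threads of $I_u\cup I_{uv}$ arrive at $u_i$, and the $q$ threads of $I_v$ arrive at $v_i$;
\item the $q$ threads of $I_u$ depart from $u_i$, and the $p$ threads of $I_v\cup I_{uv}$ depart from $v_i$.
\end{itemize}
This gives the required trails from $x$ to $u_1$ and $v_1$, and from $u_r$ and $v_r$ to $y$. It remains to connect consecutive selected sets.

If $p=q$, the threads give $p$ trails from $u_i$ to $u_{i+1}$ and $p$ trails from $v_i$ to $v_{i+1}$. Exchanging the names $u_i$ and $v_i$ for even $i$ gives a strong immersion of $L_r(p,p)$.

If $p>q$, fix a thread $Q\in I_{uv}$. In a typical set which was not selected, $Q$ shares a vertex with every other thread of $I_u\cup I_v$. There we may exchange the continuations of the trail running along $Q$ and the trail running along any one such thread. Three exchanges, made in three typical sets, interchange the trails on a thread of $I_u$ and a thread of $I_v$, and return the trail on $Q$ to $Q$. So $3q$ typical sets suffice to move the $q$ trails leaving $u_i$ onto $I_v$, and hence to $v_{i+1}$. The $p$ trails leaving $v_i$ then run along $I_u\cup I_{uv}$ to $u_{i+1}$. The exchanges take place at vertices which are not branch vertices, so we have a strong immersion of $L_r(p,q)$.
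\end{proof}

\section{From weak to strong immersions}\label{sec:strong}

Theorem \ref{thm:MW} provides an immersion which need not be strong. In this section, we choose the graph $H$ so that this does not matter. We use two published results. The first is due to Gomory and Hu.

\begin{theorem}[\cite{GH}]\label{thm:GH}
For every graph $G$ there is a tree $T$ on $V(G)$ with the following property. Give each edge $e$ of $T$ the weight $d_G(U)$, where $U$ is the vertex set of a component of $T-e$. Then $\lambda_G(v,v')$ is the least weight on the path of $T$ from $v$ to $v'$.
\end{theorem}

The second is due to Lau. A set $W$ of vertices is \emph{$D$-edge connected} if $\lambda(v,v')\ge D$ for all distinct $v,v'\in W$.

\begin{theorem}[\cite{L}]\label{thm:lau}
There is a constant $c$ such that, for every $j\ge1$, if a set $W$ is $cj$-edge connected in $G$, then $G$ has $j$ edge-disjoint trees each containing $W$.
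\end{theorem}

A sequence $w_1,\dots,w_n$ of distinct vertices of a tree $T$ is \emph{regular} if one of the following holds:
\begin{itemize}
\item[a.] the vertices lie on a path in this order;
\item[b.] they are the leaves of a subdivided star;
\item[c.] they are joined to a path $P$ by disjoint paths of positive length, each meeting $P$ only in its other end, and these ends occur on $P$ in the given order.
\end{itemize}
Subsequences and reversals of regular sequences are regular. In a regular sequence, each $w_i$ can be separated from the other terms by deleting at most two edges of $T$. Moreover, the path of $T$ from $w_i$ to $w_{i+1}$ contains no other term, and the paths for indices $i$ and $j$ are edge-disjoint when $|i-j|\ge2$. The next statement is a standard form of the star-comb lemma.

\begin{observation}\label{obs:comb}
For every $n$, each sufficiently large set of vertices of a tree contains a regular sequence of length $n$.
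\end{observation}

Indeed, consider the minimal subtree containing the set. If it has few leaves, then it is a union of few paths, and a.~occurs. If it has many leaves, then they all belong to the set, and the subtree has a vertex of large degree or a path through many vertices of degree at least three. These give b.~and c.

\begin{lemma}\label{lem:heavy}
Let $D=2ck$, with $c$ a positive integer as in Theorem \ref{thm:lau}. For every $r$, a graph with a sufficiently large $D$-edge connected set strongly immerses $B_r(k)$.
\end{lemma}

\begin{proof}
Take $2k$ edge-disjoint trees containing the set. Apply Observation \ref{obs:comb} to the trees in turn. After each application, use the Erd\H os--Szekeres theorem to pass to a subset on which the new order agrees with the previous one or its reverse. We obtain a sequence $w_0,\dots,w_{r+1}$ which is regular in all $2k$ trees. For even $i$, join $w_i$ to $w_{i+1}$ in each of the first $k$ trees. For odd $i$, use the other $k$ trees. These paths form a strong immersion of $B_r(k)$.
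\end{proof}

\begin{lemma}\label{lem:isolate}
For all $D$ and $n$, every sufficiently large set of vertices of a graph has a subset $W$ of size $n$ such that either $W$ is $D$-edge connected, or for each $w\in W$ there is a set $X_w$ with $X_w\cap W=\{w\}$ and $d(X_w)\le2D$.
\end{lemma}

\begin{proof}
In the tree of Theorem \ref{thm:GH}, contract all edges of weight at least $D$. The vertices merged into one node form a $D$-edge connected set. So we may assume that the given set meets many nodes. By Observation \ref{obs:comb}, some $n$ of these nodes form a regular sequence. Form $W$ by taking one vertex of the given set from each. The node containing $w\in W$ is separated from the other $n-1$ nodes by deleting at most two edges of the tree. Let $X_w$ be the set of vertices in the resulting component which contains $w$. Then $\delta(X_w)$ is contained in the union of at most two cuts of size less than $D$.
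\end{proof}

\begin{lemma}\label{lem:H}
Let $k\ge4$ and $r\ge1$, and let $F$ be a graph of maximum degree at most $k$. There is a graph $H$ of maximum degree $k$ such that every graph which immerses $H$ strongly immerses $F$ or $B_r(k)$.
\end{lemma}

\begin{proof}
Let $D$ be as in Lemma \ref{lem:heavy} and let $n=|V(F)|$. Choose $n_1\ge(4D+1)n$ large enough for Lemma \ref{lem:heavy}. Choose $n_2$ large enough for Lemma \ref{lem:isolate} to give a subset of size $n_1$.

We construct $H$ from $n_2$ vertices called \emph{terminals}. For each terminal $w$, take $k$ new trees of maximum degree three with many leaves, and join $w$ to one leaf of each. Each tree, together with its edge to $w$, is an \emph{arm} of $w$. For every two arms of different terminals, add $2Dn+1$ edges, called \emph{connectors}, between leaves of the two trees. We use no leaf twice, so $H$ has maximum degree $k$.

Suppose that $G$ immerses $H$, and identify the terminals with their branch vertices. Let $G_w$ be the union of the paths representing the edges of the arms of $w$. The graphs $G_w$ are connected and pairwise edge-disjoint, and $G_w$ contains $w$. Apply Lemma \ref{lem:isolate} to the terminals in $G$. If we obtain a $D$-edge connected set, then Lemma \ref{lem:heavy} finishes the proof. So we have a set $W$ of $n_1$ terminals and the sets $X_w$.

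If $w'\in W\setminus\{w\}$ and $G_{w'}$ meets $X_w$, then $G_{w'}$ contains an edge of $\delta(X_w)$. For each $w$ this happens for at most $2D$ terminals $w'$. A directed graph of maximum outdegree at most $2D$ can be properly colored with $4D+1$ colors. Hence there is a set $W'\subseteq W$ of size $n$ such that $G_{w'}$ is disjoint from $X_w$ for all distinct $w,w'\in W'$.

Identify $V(F)$ with $W'$. Allot to each edge $ww'$ of $F$ an arm of $w$ and an arm of $w'$, using no arm twice. Consider the paths representing the connectors between these two arms, and let $z\in W'\setminus\{w,w'\}$. The ends of these paths lie in $G_w\cup G_{w'}$, and so outside $X_z$. Any of them which contains $z$ therefore uses an edge of $\delta(X_z)$, and at most $2D$ of them do so. It follows that one of the $2Dn+1$ paths avoids all of $W'\setminus\{w,w'\}$. Together with the images of the two arms, it forms a connected subgraph which contains $w$ and $w'$ and no other vertex of $W'$. These subgraphs are edge-disjoint for different edges of $F$, so $G$ strongly immerses $F$.
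\end{proof}

\section{Proof of Theorems \ref{thm:weak} and \ref{thm:strong}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Let $F=B_r(t)$ if $k$ is even, and $F=L_r(t,t)$ if $k$ is odd. In both cases $F$ is $k$-regular. Let $H$ be the graph given by Lemma \ref{lem:H}, and let $w$ be the value given for $H$ by Theorem \ref{thm:MW}. Let $n$ be given by Lemma \ref{lem:tube} for $w$ and $N=4k+2+4^{w+1}kr$.

Let $G$ be $k$-edge connected with at least $n$ vertices. If $G$ immerses $H$, then it strongly immerses $F$ or $B_r(k)$. Otherwise $G$ has a tree-cut decomposition of width at most $w$, and hence a tube of length $N$ and width at most $w$. By Lemma \ref{lem:assemble}, it strongly immerses a band or a ladder of length $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
The band $B_r(s)$ contains $s$ edge-disjoint paths $xv_1\dots v_ry$. Using $s-\lceil k/2\rceil$ of them to represent additional edges $xy$ gives an immersion of $B_r(\lceil k/2\rceil)$. Since immersion is transitive, the result follows from Theorem \ref{thm:strong}.
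\end{proof}

\section{Bands and ladders with no immersion of one another}\label{sec:exact}

In this section, we show that both lists are exact. We begin with the cuts of the graphs involved. The \emph{frame} of a ladder is its underlying simple graph, which is cubic.

\begin{lemma}\label{lem:cuts}
Bands and ladders are $k$-edge connected. A nonempty proper set $X$ of vertices of a ladder has $d(X)=k$ only if $|X|$ is odd and exactly three edges of the frame leave $X$.
\end{lemma}

\begin{proof}
A band is a cycle in which one edge has multiplicity $k-s$, possibly zero, and the others have multiplicity $s\ge k-s$. Every cut contains two edges of this cycle, and so has size at least $k$.

The three classes of edges in the definition of a ladder are perfect matchings of the frame, and any two of them form a Hamiltonian cycle. If $|X|$ is odd, then an odd number of edges of each matching leave $X$. So $d(X)\ge p+q+\mu=k$, with equality only if each of these numbers is one. If $|X|$ is even, then each number is even, and by the Hamiltonian cycles at most one of them is zero. So $d(X)\ge2(k-t)=k+1$.
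\end{proof}

\begin{theorem}\label{thm:exact}
Let $k\ge4$ and $r\ge3$. Let $F$ and $G$ belong to different families of bands or ladders, with $F$ of length $r$ and $G$ of any length. Then $G$ does not strongly immerse $F$. If one of the two graphs is a ladder, then $G$ does not immerse $F$ at all.
\end{theorem}

\begin{proof}
Suppose that $G$ immerses $F$. The vertices of $G$ fall into \emph{layers}: $\{x\},\{v_1\},\{v_2\},\dots,\{y\}$ in a band, and $\{x\},\{u_1,v_1\},\{u_2,v_2\},\dots,\{y\}$ in a ladder. The union $U$ of any proper initial run of layers has $d_G(U)=k$. Call the set $X$ of vertices of $F$ whose branch vertices lie in such a set $U$ a \emph{prefix}. Then $d_F(X)\le k$. By Lemma \ref{lem:cuts}, every nonempty proper prefix has $d_F(X)=k$.

If $F$ is a ladder and $G$ is a band, then some prefix has size two, contrary to Lemma \ref{lem:cuts}. If $F$ is a band and $G$ is a ladder, then $k$ is odd and $F$ has a vertex of degree greater than $k$, while $G$ is $k$-regular. This is also impossible.

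Next let $F=B_r(s)$, let $G$ be a band with parameter $s'\ne s$, and suppose that the immersion is strong. Comparing maximum degrees gives $s<s'$. The layers of $G$ order the vertices of $F$. Let $z$ be neither first nor last, and let $X$ be the set of vertices before $z$. Since $d_F(X)=d_F(X\cup\{z\})=k$, exactly half of the edges at $z$ go to $X$, and this is at most $s$ edges. So at least $k-s$ edges of $F$ join $X$ to vertices after $z$. Their paths avoid the branch vertex of $z$, so each uses one of the $k-s'$ edges $xy$ of $G$. This contradicts $s<s'$.

Finally, let $F=L_r(p,q)$ and let $G$ be a ladder with parameters $p',q'$ and $\mu'=k-p'-q'$. Nonempty proper prefixes have odd size, and layers have at most two vertices. So there are prefixes $X\subset X'$ of sizes three and five, and the two vertices of $X'\setminus X$ have their branch vertices in one layer.

By Lemma \ref{lem:cuts}, $X$ is a triangle of the frame. The only triangles are $\{x,u_1,v_1\}$ and $\{y,u_r,v_r\}$, and by symmetry we may assume that $X$ is the first. Its neighbors are $u_2$, $v_2$ and $y$, each joined to it by one edge of the frame. Since only three edges of the frame leave $X'$, the set $X'\setminus X$ consists of two adjacent vertices among these three. As $r\ge3$, they are $u_2$ and $v_2$. Let $\bar u$ and $\bar v$ be their branch vertices.

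Both graphs are $k$-regular, so every edge of $G$ at $\bar u$ is an end edge of the path of an edge of $F$ at $u_2$, and likewise for $\bar v$. In particular each edge $\bar u\bar v$ represents an edge $u_2v_2$, and so $\mu'\le\mu$. The cut of $G$ just before the layer $\{\bar u,\bar v\}$ has $k$ edges. They must lie on the paths of the $k$ edges of $\delta_F(X)$, one on each. Hence this cut has at most $p$ edges at $\bar u$ and at most $q$ edges at $\bar v$. These two numbers are $p'$ and $q'$ in some order, and $p'+q'=k-\mu'\ge p+q$. Thus $(p',q')=(p,q)$, a contradiction.
\end{proof}

Each family therefore consists of arbitrarily large $k$-edge connected graphs which avoid the long members of all other families on its list. No family can be omitted from Theorem \ref{thm:weak} or Theorem \ref{thm:strong}.

We close by noting that the lists identify every graph which is forced by size and edge connectivity alone. A graph is immersed in all sufficiently large $k$-edge connected graphs if and only if it is immersed in some member of each family of Theorem \ref{thm:weak}. For even $k$, this says that its vertices can be placed on a cycle, and its edges routed along the cycle, with load at most $k/2$ on every link. For example, let $n\ge5$ be odd. Routing each edge of $K_n$ along the shorter arc of an $n$-cycle gives load $(n^2-1)/8$. So every sufficiently large $\frac{n^2-1}{4}$-edge connected graph immerses $K_n$. For $k<\frac{n^2-1}{4}$ the bands $B_r(k)$ do not, since one of their cuts of size $k$ would separate $(n-1)/2$ branch vertices from the rest. Thus the paths with parallel edges considered in \cite{MW} give the exact threshold in this case.

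\end{document}
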